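\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ropt}{\mathrm{Rev}_{\mathrm{opt}}}
\newcommand{\Ritem}{\mathrm{Rev}_{\mathrm{item}}}
\newcommand{\Rdyn}{\mathrm{Rev}_{\mathrm{dyn}}}
\newcommand{\Rstat}{\mathrm{Rev}_{\mathrm{stat}}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\sw}{\mathrm{sw}}

\title{Tight Revenue Guarantees of Posted Pricing for Multiple Buyers with MRF Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
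We study revenue maximization for $n$ independent buyers when each buyer's values for the items are correlated through a Markov random field of weighted degree $\Delta$. Guarantees for simple mechanisms in this model have been limited to one buyer. Even there, the achievable fraction of the optimal revenue was only known to lie between $\Omega(1/\Delta)$ and $O(\Delta^{-1/7})$. We show that the answer is $\Theta\left(\frac{1}{1+\Delta}\right)$, with no dependence on the numbers of buyers and items.

For subadditive valuations, dynamic bundle prices obtain this fraction of the revenue of the optimal Bayesian mechanism in every arrival order. For XOS valuations, static item prices with entry fees are enough. Neither guarantee can be improved by more than a constant factor, even for a single unit-demand buyer and a field on a path.
\end{abstract}

\section{Introduction}

A seller who posts prices asks very little of her customers. They come one after the other, read a menu, and take what suits them best. Nobody gains by lying, and nobody has to reason about competitors. Revenue-optimal mechanisms for several items look quite different: they sell lotteries and are truthful only on average over the other buyers. It is therefore a basic question how much revenue is lost by posting prices.

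In our setting, $m$ items are sold to $n$ buyers with subadditive valuations. The buyers are independent of each other, and their distributions are known but may differ. We call a posted-price mechanism $\beta$-competitive if it earns a $\beta$-fraction of the expected revenue of the best randomized, Bayesian incentive compatible mechanism.

What can be achieved depends on how one buyer's values for different items are related. If they are independent, constant ratios are known for unit-demand buyers \citep{CHMS10,CMS15} and, with entry fees, for XOS buyers \citep{CZ17}. If they are arbitrarily correlated, no positive ratio is possible, even for one buyer and a fixed number of items \citep{BCKW15,HN19}.

\subsection{Markov Random Fields}

\citet{CO21} proposed to interpolate between these extremes by Markov random fields (MRFs). The strength of the correlation is measured by the \emph{weighted degree} $\Delta$ of the field. Learning everything about the other items changes the probability of an event concerning one item by a factor of at most $\exp(4\Delta)$. Independent items have $\Delta=0$, and every finite distribution is a limit of MRFs.

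For a single additive or unit-demand buyer, Cai and Oikonomou show that the better of selling separately and selling the grand bundle is $\exp(-O(1+\Delta))$-competitive. They also give an upper bound of $O(\Delta^{-1/7})$. \citet{LPS24} improve the guarantee to $\Omega\left(\frac1{1+\Delta}\right)$, extend it to a single subadditive buyer, and point out the remaining polynomial gap.

This leaves two questions. What is the right dependence on $\Delta$? And does any guarantee survive when several buyers compete for the items? For the second question, we are not aware of any earlier ratio that depends on $\Delta$ alone, not even an exponentially small one for additive or unit-demand buyers. The single-buyer mechanisms guess a price for the grand bundle, which would leave nothing for the other buyers. The multi-buyer mechanisms for independent items need utilities to be concentrated, which fails for MRFs.

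\subsection{Our Results and Techniques}

We answer both questions: the optimal competitive ratio is $\Theta\left(\frac{1}{1+\Delta}\right)$. Our mechanisms do not need to know the arrival order. The results are existential, and we make no claim about running time.

\medskip\noindent\textbf{Subadditive Valuations (Section~\ref{sec:subadditive}).}
Our main result is a $\frac{1}{928(1+2\Delta)}$-competitive mechanism with dynamic bundle prices. It builds on an idea that \citet{BBK21} use for welfare maximization with independent MHR values. They choose prices under which a buyer takes every item with the same probability as under a hypothetical allocation rule that ignores incentives. The supply then evolves identically in both processes, the payments agree in distribution, and the real buyer has at least the utility of the hypothetical one.

We use this idea to vary the price level while keeping control of what is sold. For $q=\frac12,\frac14,\dots$, we consider prices that reproduce a hypothetical rule which serves the buyer only with probability $q$. Comparing utilities shows that the revenue at level $q$ is at least the welfare gained by moving to level $2q$. These gains telescope, and a covering inequality for MRFs shows that $O(1+\Delta)$ levels are enough. As only the frequency of sales depends on the level, every buyer can be given her own random level.

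\medskip\noindent\textbf{XOS Valuations (Section~\ref{sec:xos}).}
For XOS valuations, which include additive, unit-demand and submodular ones, we get a ratio of $\frac{1}{380+928\Delta}$ from a simpler mechanism. Every buyer faces item prices that are fixed in advance and possibly an entry fee.

\medskip\noindent\textbf{Optimality (Section~\ref{sec:optimality}).}
We construct a single unit-demand buyer for whom every menu of bundle prices is $O(1/\Delta)$-competitive. For a single additive buyer, the same bound holds for item prices with an entry fee. This improves the bound of $O(\Delta^{-1/7})$. It also shows that all three revenue guarantees of \citet{LPS24}, for an additive, a unit-demand and a subadditive buyer, are asymptotically tight.

\medskip\noindent\textbf{Extensions (Section~\ref{sec:extensions}).}
The guarantees also apply to correlation through a hidden common factor. In addition, they determine the worst-case revenue gap between deterministic dominant-strategy mechanisms and randomized Bayesian ones.

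\subsection{Further Related Work}

For independent items, most revenue guarantees separate rare large values from the rest \citep{LY13,BILW14,CDW16}. \citet{RW15} handle one subadditive buyer using concentration bounds that go back to \citet{Tal95}. For several buyers, \citet{CM16} and \citet{CZ17} combine item prices with entry fees. Such mechanisms are $\Omega(1/\log\log m)$-competitive for subadditive buyers \citep{DKL20}, and \citet{CCW23} reach a constant at equilibria of simultaneous auctions. Our bound on the optimal revenue follows the truncation of Cai and Zhao and uses the half-price argument of \citet{LPS24}. Guessing one of $O(\Delta)$ scales is also central to the latter paper.

For welfare, \citet{FGL15} give $\frac12$-competitive item prices for XOS buyers. \citet{CC23} give a constant-competitive online algorithm for subadditive buyers, and our hypothetical rule is a variant of it. Dual prices that preserve the distribution of outcomes also appear in Bayesian black-box reductions \citep{HKM11,BH11}. \citet{BHKKO24} turn online algorithms into posted prices without losing welfare.

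Other work on dependent values has different goals. \citet{BCD20} learn auctions for MRFs from samples, and \citet{MMPT23} study robustness in total variation distance. \citet{ABFKL15} and \citet{GGPS25} use MRFs to correlate different buyers rather than the items of one buyer.

\section{Preliminaries}

There are $n$ buyers and a set $M$ of $m$ items. Buyer $i$ has a type $t_i=(t_{i,j})_{j\in M}$, each coordinate of which comes from a finite set. Her value $v_i(t_i,S)$ for a bundle $S$ depends only on the coordinates in $S$. As a function of $S$, it is monotone, subadditive and zero on the empty set. It is \emph{XOS} if it is a maximum of non-negative additive functions. We write $v_{i,j}=v_i(t_i,\{j\})$, and $z(S)=\sum_{j\in S}z_j$ for a vector $z$.

The types $t_1,\dots,t_n$ are independent. Each is drawn from its own \emph{Markov random field}. That is, for some hypergraph on $M$ and real potentials $\psi$ on its vertices and edges,
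\[
\Prob{t_i=s}\ \propto\ \exp\Big(\sum_{j\in M}\psi_j(s_j)+\sum_{e}\psi_e(s_e)\Big).
\]
We assume that the \emph{weighted degree} $\max_{j,s}\lvert\sum_{e\ni j}\psi_e(s_e)\rvert$ is at most $\Delta$, and we set $\Lambda=\exp(4\Delta)$. Let $\mathcal E$ be an event determined by $t_{i,j}$, and let $\mathcal E'$ be an event of positive probability determined by the other coordinates of $t_i$. Lemma~2 of \citet{CO21} states that
\begin{equation}\label{eq:mrf}
\Lambda^{-1}\,\Prob{\mathcal E}\ \le\ \Prob{\mathcal E\mid\mathcal E'}\ \le\ \Lambda\,\Prob{\mathcal E}.
\end{equation}

In a \emph{posted-price mechanism}, the buyers arrive in an order that is fixed in advance but revealed only as they appear. Let $M^{(i)}$ be the set of items left when buyer $i$ arrives. She is shown a possibly random menu of bundles $S\subseteq M^{(i)}$ with prices $p(S)\ge0$, which contains the empty bundle at price $0$. She buys one bundle that maximizes $v_i(t_i,S)-p(S)$. Ties are resolved by the mechanism, possibly at random. \emph{Item prices with an entry fee} are menus in which every non-empty bundle costs a fixed fee plus the sum of its item prices. Item prices are \emph{static} if they are drawn before the first arrival; they may depend on the buyer.

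Let $\Ropt$ be the optimal expected revenue of a randomized mechanism that is Bayesian incentive compatible and interim individually rational. A posted-price mechanism is \emph{$\beta$-competitive} if its expected revenue is at least $\beta\,\Ropt$ in every arrival order.

We use four parameters throughout. Set $a=\frac1{2\Lambda}$ and $K=2\lceil\Lambda^2\rceil$. Let $\eta$ be the largest power of $\frac12$ with $\eta\le\frac{a}{2K}$, and let $D=\lceil\log_2(K/\eta)\rceil$. Since $2\le K\le4\Lambda^2$ and $8\le1/\eta<8\Lambda K$, we have
\begin{equation}\label{eq:D}
4\ \le\ D\ \le\ 8+5\log_2\Lambda\ \le\ 8+29\Delta .
\end{equation}

\section{Asymptotically Tight Bounds for Subadditive Valuations}\label{sec:subadditive}

We first bound the optimal revenue by the welfare of truncated valuations plus a term that item prices can collect. Afterwards, we show how to turn this welfare into revenue.

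\subsection{Truncated valuations}\label{sec:benchmark}

Start with $x_{i,j}=0$ for all $i$ and $j$. Go through the triples $(i,j,y)$ with $y>0$ and $\Prob{v_{i,j}=y}>0$ in non-increasing order of $y$. For each of them, raise $x_{i,j}$ as far as possible, but by at most $\Prob{v_{i,j}=y}$, subject to
\begin{equation}\label{eq:caps}
\sum_j x_{i,j}\le a\quad\text{for every buyer }i,\qquad \sum_i x_{i,j}\le\frac12\quad\text{for every item }j.
\end{equation}
Let $\tau_i$ and $z_j$ be the values of $y$ at which the constraints of buyer $i$ and of item $j$ become tight, or $0$ if this never happens. Set $\kappa_{i,j}=\max\{\tau_i,z_j\}$. Triples with $y>\kappa_{i,j}$ are counted fully and those with $y<\kappa_{i,j}$ are not counted at all. Hence $\Prob{v_{i,j}>\kappa_{i,j}}\le x_{i,j}\le\Prob{v_{i,j}\ge\kappa_{i,j}}$. Define
\[
r_{i,j}=\max_{y\ge\kappa_{i,j}}\ y\cdot\min\{x_{i,j},\Prob{v_{i,j}\ge y}\}\qquad\text{and}\qquad\rho=\sum_{i,j}r_{i,j}.
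\]
We may assume $\rho>0$, as otherwise all values are zero. We have $r_{i,j}\ge\kappa_{i,j}x_{i,j}$, and a positive $\tau_i$ or $z_j$ belongs to a tight constraint. Therefore
\begin{equation}\label{eq:sums}
a\sum_i\tau_i\le\rho\qquad\text{and}\qquad z(M)\le2\rho .
\end{equation}

Call item $j$ an \emph{outlier} of buyer $i$ if $v_{i,j}>\kappa_{i,j}$. Let $T_i$ be the set of her outliers and let $G_i$ be the event that $T_i=\emptyset$. The \emph{truncated valuation} is $w_i(t_i,S)=v_i(t_i,\{j\in S:v_{i,j}\le\tau_i\})$. It is again monotone and subadditive. A truncated item that is not an outlier has value at most $z_j$, so
\begin{equation}\label{eq:split}
w_i(t_i,S)\ \le\ v_i(t_i,S)\ \le\ w_i(t_i,S)+z(S)+\sum_{j\in S\cap T_i}v_{i,j}.
\end{equation}
Let $W$ be the expected optimal social welfare with respect to $w_1,\dots,w_n$. The next two lemmas are proved in Appendix~\ref{app:benchmark}.

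\begin{lemma}\label{lem:benchmark}
We have $\Ropt\le2W+7\rho$.
\end{lemma}

\begin{lemma}\label{lem:item}
There are static item prices whose expected revenue $\Ritem$ is at least $\rho/4$ in every arrival order.
\end{lemma}

\subsection{Dynamic prices}\label{sec:dynamic}

Our prices imitate the following \emph{bidding rule}. Let $\theta=\frac1D\sum_{k=1}^D2^{-k}$, so that $2^{-D}\le\theta\le\frac12$. Every buyer is \emph{active} with probability $\theta$, independently of everything else. She draws a bid vector $b_i\in\mathbb R_{\ge0}^M$ from a distribution that depends only on $i$ and $t_i$; these distributions come from Lemma~\ref{lem:bidding} below. Before the first arrival, the rule simulates a fresh copy of all buyers. It lets $P_j$ be the highest active bid on item $j$ in this simulation, or $0$ if there is none. When buyer $i$ arrives, her \emph{claim} is
\[
O_i=\{j\in M^{(i)}:b_{i,j}>P_j\}.
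\]
She receives $O_i$ if she is active and nothing otherwise.

This rule is not truthful. However, its allocation probabilities can be produced by prices.

\begin{lemma}\label{lem:prices}
Fix a buyer and a distribution $\lambda$ over bundles with $\lambda(\emptyset)>0$. There is a menu on the support of $\lambda$ and a way of resolving ties such that the purchased bundle has distribution $\lambda$. The buyer has utility $0$ with probability at least $\lambda(\emptyset)$.
\end{lemma}

\begin{proof}
Maximize $\E{v(t,S)}$ over all joint distributions of the type $t$ and a bundle $S\sim\lambda$. This is a transportation problem. An optimal dual solution satisfies $u(t)+p(S)\ge v(t,S)$, with equality on the support of an optimal primal solution. Shift $u$ and $p$ in opposite directions so that $p(\emptyset)=0$. The primal solution gives every type only utility-maximizing bundles, and we use it to resolve ties. A type that receives $\emptyset$ with positive probability has $u(t)=0$. This also shows $p(S)\ge v(t,S)\ge0$.
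\end{proof}

Our \emph{dynamic pricing} first draws $P$ as above. When buyer $i$ arrives, let $\lambda$ be the distribution of her claim for the given $P$ and $M^{(i)}$. For $q\in(0,1)$, let $\lambda_q$ be the distribution that draws from $\lambda$ with probability $q$ and returns $\emptyset$ otherwise. We draw $q$ uniformly from $\{2^{-1},\dots,2^{-D}\}$, afresh for every buyer, and post the menu of Lemma~\ref{lem:prices} for $\lambda_q$. Let $\Rdyn$ be the expected revenue.

The final mechanism uses the item prices of Lemma~\ref{lem:item} with probability $\frac{416}{64D+416}$ and the dynamic pricing otherwise.

\begin{theorem}\label{thm:subadditive}
For subadditive buyers with MRF distributions of weighted degree at most $\Delta$, this mechanism is $\frac1{928(1+2\Delta)}$-competitive.
\end{theorem}

The first step of the proof is to move from the mechanism to the hypothetical rule.

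\begin{observation}\label{obs:law}
For every $i$, the pair $(P,M^{(i)})$ has the same distribution under the dynamic pricing and under the bidding rule.
\end{observation}

\begin{proof}
Given $(P,M^{(i)})$, the bundle removed by buyer $i$ has distribution $\lambda_\theta$ in both processes, because $\E{q}=\theta$. The statement follows by induction along the arrival order.
\end{proof}

The main step concerns a single buyer, whose index we drop. It uses Lemmas~\ref{lem:outliers} and~\ref{lem:cover}, which are stated at the end of this section.

\begin{lemma}\label{lem:levels}
Let $O\sim\lambda$ be a random bundle that may depend on the type $t$. Let $\rev(q)$ be the expected revenue of the menu for $\lambda_q$. Then
\[
2\sum_{k=1}^D\rev(2^{-k})\ \ge\ \frac14\,\E{w(t,O)}-2^{-D}\,\E{z(O)}-a\tau .
\]
\end{lemma}

\begin{proof}
For the menu for $\lambda_q$, let $p_q$ be the prices, $u_q(t)$ the utility and $S_q$ the purchased bundle. All these menus contain the same bundles. We have $\rev(q)=q\,\E{p_q(O)}$, and the welfare is
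\[
\sw(q):=\E{v(t,S_q)}=\E{u_q(t)}+\rev(q).
\]
A buyer facing $p_q$ could take $S_{2q}$. Hence, for $q\le\frac14$,
\[
\sw(2q)\le\E{u_q(t)}+\E{p_q(S_{2q})}=\E{u_q(t)}+2\,\rev(q)=\sw(q)+\rev(q).
\]
With $\delta=2^{-D}$, this telescopes to
\begin{equation}\label{eq:telescope}
\sw(1/2)-\sw(\delta)\le\sum_{k=1}^D\rev(2^{-k}).
\end{equation}

Next, we bound $\sw(\delta)$. Write $u=u_{1/2}$ and $p=p_{1/2}$. For types with an outlier, we use $v(t,S_\delta)\le u(t)+p(S_\delta)$ and get
\[
\E{v(t,S_\delta)(1-\one_G)}\le\E{u(t)(1-\one_G)}+\delta\,\E{p(O)}.
\]
For the other types, we use the menu for $\lambda_\eta$. The set $A$ of types $s$ with $u_\eta(s)=0$ has probability at least $1-\eta$. These types satisfy $v(s,S)\le p_\eta(S)$ for all bundles $S$ of the menu at once. So, by \eqref{eq:split} and Lemma~\ref{lem:cover}, every type without outliers has $v(t,S)\le z(S)+Kp_\eta(S)+\tau d(t)$. Since $K\delta\le\eta$,
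\[
\E{v(t,S_\delta)\one_G}\le\delta\,\E{z(O)}+K\delta\,\E{p_\eta(O)}+a\tau\le\delta\,\E{z(O)}+\rev(\eta)+a\tau .
\]
We subtract both bounds from $\sw(1/2)=\E{u(t)}+\frac12\E{p(O)}$. The utility of the types with an outlier cancels, and we are left with
\begin{equation}\label{eq:difference}
\sw(1/2)-\sw(\delta)\ge\E{u(t)\one_G}+\Big(\frac12-\delta\Big)\E{p(O)}-\delta\,\E{z(O)}-\rev(\eta)-a\tau .
\end{equation}

Let $h(t)$ be the maximum of $w(t,S)-p(S)$ over the menu. Then $0\le h\le u$ and $h(t)+p(O)\ge w(t,O)$. By Lemma~\ref{lem:outliers}, the first two terms on the right of \eqref{eq:difference} sum to at least $\frac12\E{h(t)}+\frac14\E{p(O)}\ge\frac14\E{w(t,O)}$. As $\eta$ is one of the $D$ levels, combining \eqref{eq:telescope} and \eqref{eq:difference} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subadditive}]
Apply Lemma~\ref{lem:levels} to the claim of each buyer $i$, conditioned on $(P,M^{(i)})$. By Observation~\ref{obs:law},
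\[
2D\cdot\Rdyn\ge\frac14\sum_i\E{w_i(t_i,O_i)}-2^{-D}\sum_i\E{z(O_i)}-a\sum_i\tau_i ,
\]
where the expectations refer to the bidding rule. The claims of active buyers are disjoint, so $2^{-D}\sum_i\E{z(O_i)}\le\theta\sum_i\E{z(O_i)}\le z(M)$. By \eqref{eq:sums} and Lemma~\ref{lem:bidding} with $\varepsilon=\rho/8$, we get $2D\cdot\Rdyn\ge\frac W{16}-\frac\rho{32}-3\rho$. Lemmas~\ref{lem:benchmark} and~\ref{lem:item} now give
\[
\Ropt\le2W+7\rho\le64D\cdot\Rdyn+104\rho\le64D\cdot\Rdyn+416\,\Ritem .
\]
Thus the mechanism earns at least $\Ropt/(64D+416)$. By \eqref{eq:D}, we have $64D+416\le928(1+2\Delta)$.
\end{proof}

It remains to state the three auxiliary lemmas, whose proofs are in Appendix~\ref{app:dynamic}. The first adapts the prophet inequality of \citet{CC23} to buyers who are active with probability at most $\frac12$.

\begin{lemma}\label{lem:bidding}
For every $\varepsilon>0$, there are bid distributions such that the bidding rule satisfies $\sum_i\E{w_i(t_i,O_i)}\ge W/4-\varepsilon$ in every arrival order.
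\end{lemma}

The second says that types without outliers carry half of the truncated utility.

\begin{lemma}\label{lem:outliers}
Fix a buyer and a menu $p$, and let $h(t)$ be the maximum of $w(t,S)-p(S)$ over the menu. Then $\E{h(t)\one_G}\ge\frac12\E{h(t)}$.
\end{lemma}

The third replaces concentration. Its factor $K$ is exponential in $\Delta$, but $K$ enters our guarantees only through the number $D$ of levels.

\begin{lemma}\label{lem:cover}
Fix a buyer and a set $A$ of types of probability at least $1-\eta$. There is a function $d\ge0$ with $\E{d(t)}\le a$ such that, for all types $t$ and bundles $S$,
\[
w(t,S)\le K\max_{s\in A}v(s,S)+\tau\,d(t).
\]
\end{lemma}

\section{Asymptotically Tight Bounds for XOS Valuations}\label{sec:xos}

For XOS buyers, bundle prices are not needed. If $v_i$ is XOS, then so is $w_i$. For a type profile $\mathbf t$, fix an allocation $X_1(\mathbf t),\dots,X_n(\mathbf t)$ that maximizes the truncated welfare. For each buyer, fix a non-negative additive function that is at most $w_i(t_i,\cdot)$ and equal to it on $X_i(\mathbf t)$. Let $\alpha_j(\mathbf t)$ be the coefficient of item $j$ in the function of its owner, or $0$ if it has none. Set $\gamma_j=\E{\alpha_j(\mathbf t)}$, so that $\sum_j\gamma_j=W$. We define base prices
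\[
c_j=z_j+\frac{\gamma_j}{16D}.
\]

Our \emph{static pricing} draws an independent multiplier $s_i$ for every buyer in advance. It equals $1$ with probability $\frac12$ and each of $2^1,\dots,2^D$ with probability $\frac1{2D}$. Buyer $i$ faces the item prices $s_ic_j$. If $s_i=1$, she is also asked for the entry fee $y\ge0$ that maximizes
\[
y\cdot\Prob{\max_{S\subseteq M^{(i)}}\big(v_i(t_i,S)-c(S)\big)\ge y}
\]
for the given $M^{(i)}$, and she enters when she is indifferent. As in \citet{CZ17}, the fee depends on the remaining items but the item prices do not.

The final mechanism uses the item prices of Lemma~\ref{lem:item} with probability $\frac{124}{32D+124}$ and the static pricing otherwise.

\begin{theorem}\label{thm:xos}
For XOS buyers with MRF distributions of weighted degree at most $\Delta$, this mechanism is $\frac1{380+928\Delta}$-competitive.
\end{theorem}

The proof is in Appendix~\ref{app:xos}. It follows that of Lemma~\ref{lem:levels}, but doubles the prices instead of halving the probability of a sale. The utility lost by doubling is at most the payment before doubling, an argument known from \citet{BBM08}. By Lemma~\ref{lem:cover}, the utility that survives all doublings can be charged to the entry fee. For unit-demand buyers, the fee can be added to every item price, so dynamic item prices alone achieve the guarantee.

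\section{Upper Bounds on the Competitive Ratios}\label{sec:optimality}

We now show that the dependence on $\Delta$ is optimal. Both instances have one buyer and use the following Markov chain. Take $N$ \emph{labels}, each of which specifies a value for every item, and a distribution with full support on them. Number the items $1,\dots,m$ and draw the label of item $1$ from this distribution. Every further item copies the label of its predecessor, except that with probability $\varepsilon/m$ it redraws its label uniformly. The type is the vector of labels, and each item has the value that its own label specifies for it.

\begin{observation}\label{obs:chain}
This distribution is an MRF on a path with weighted degree at most $2\ln(Nm/\varepsilon)$. With probability at least $1-\varepsilon$, no label is redrawn. Conditioned on this, all items share one label, which has the given distribution.
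\end{observation}

\begin{proof}
Take the logarithm of the initial distribution as the potential of item $1$, and the logarithms of the transition probabilities as edge potentials. Transition probabilities lie in $[\frac{\varepsilon}{Nm},1]$, and every item is in at most two edges. The rest follows from a union bound and the independence of the redraws from the first label.
\end{proof}

In both instances, $\varepsilon=2^{-L}$. A label has \emph{level} $\ell\in\{1,\dots,L\}$ with probability $2^{-\ell}$. The remaining probability belongs to one label for which all values are $0$. Combining geometric levels with sets of small overlap goes back to \citet{BCKW15} and \citet{HN19}. We need a gap of $\Omega(L)$ from only $2^{O(L)}$ items and labels.

\subsection{Bundle prices}

\begin{proposition}\label{prop:unit}
For every integer $L\ge4$, there is a unit-demand buyer with an MRF distribution of weighted degree at most $15L$ for whom no posted-price mechanism is better than $\frac{15}L$-competitive.
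\end{proposition}

The items are the elements of a finite field of characteristic $2$. A buyer of level $\ell$ has value $2^\ell$ for any item of a random affine subspace, whose size doubles from one level to the next. No subspace contains one of a lower level, so lotteries can tell the levels apart. Prices cannot: a set of cheap items that is large enough to serve one level is also found by most buyers of the much higher levels. The details are in Appendix~\ref{app:optimality}.

\subsection{Item prices with an entry fee}

For the mechanisms of Section~\ref{sec:xos}, the bound already holds for additive valuations. These mechanisms include selling separately and selling the grand bundle.

\begin{proposition}\label{prop:additive}
For every integer $L\ge4$, there is an additive buyer with an MRF distribution of weighted degree at most $4L$ for whom no item prices with an entry fee are better than $\frac{18}L$-competitive.
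\end{proposition}

\begin{proof}
Let $M=\{0,1\}^L$, and let $B_\ell$ be the set of items whose $\ell$-th bit is $1$. There is one label of level $\ell$. It has value $2^{\ell+1}/m$ for each item in $B_\ell$ and $0$ for the others. The weighted degree is at most $2\ln((L+1)2^{2L})\le4L$.

Consider the menu that offers each $B_\ell$ at price $2^{\ell-1}$. Without redraws, a buyer of level $\ell$ has utility $2^{\ell-1}$ for $B_\ell$ and value only $2^{\ell-1}$ for every other $B_k$. So she buys $B_\ell$, and $\Ropt\ge(1-\varepsilon)\frac L2\ge\frac{15L}{32}$.

Now fix item prices and an entry fee. Without redraws, a fee $y>0$ is paid only if $2^\ell\ge y$, which has probability at most $2/y$. An item of price $y>0$ is bought only if $2^\ell\ge ym/2$, which has probability at most $4/(ym)$. Redraws contribute at most $\varepsilon2^{L+1}=2$. The revenue is therefore at most $2+4+2=8$.
\end{proof}

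\section{Extensions to Hidden Factors and Deterministic Mechanisms}\label{sec:extensions}

The only property of MRFs that we use is \eqref{eq:mrf}. Both mechanisms are thus $\Omega\big(\frac1{1+\log\Lambda}\big)$-competitive for all distributions that satisfy it. For example, suppose that each buyer independently belongs to a hidden market segment, given which her coordinates are independent. Suppose also that the probability of each value of a coordinate differs by a factor of at most $\Lambda$ between any two segments. Then \eqref{eq:mrf} holds, because both probabilities in it are averages over the segments.

Randomization can be removed once the arrival order is fixed. For every outcome of the coins, including those that resolve ties, each buyer receives a favorite bundle from a menu that she cannot influence. Some outcome is at least as good as the average. Conversely, a deterministic truthful mechanism for one buyer is a menu of bundles, so Proposition~\ref{prop:unit} applies to it.

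\begin{corollary}
Consider subadditive buyers with MRF distributions of weighted degree at most $\Delta$. The worst-case fraction of $\Ropt$ that deterministic, dominant-strategy truthful and ex-post individually rational mechanisms with non-negative payments can obtain is $\Theta\left(\frac1{1+\Delta}\right)$.
\end{corollary}

\begin{thebibliography}{99}
\small

\bibitem[Adamczyk et~al.(2015)]{ABFKL15}
M.~Adamczyk, A.~Borodin, D.~Ferraioli, B.~de~Keijzer, and S.~Leonardi. Sequential posted price mechanisms with correlated valuations. arXiv:1503.02200, 2015.

\bibitem[Babaioff et~al.(2014)]{BILW14}
M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. In \emph{FOCS}, 2014.

\bibitem[Balcan et~al.(2008)]{BBM08}
M.-F. Balcan, A.~Blum, and Y.~Mansour. Item pricing for revenue maximization. In \emph{EC}, 2008.

\bibitem[Banihashem et~al.(2024)]{BHKKO24}
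K.~Banihashem, M.~Hajiaghayi, D.~R. Kowalski, P.~Krysta, and J.~Olkowski. Power of posted-price mechanisms for prophet inequalities. In \emph{SODA}, 2024.

\bibitem[Bei and Huang(2011)]{BH11}
X.~Bei and Z.~Huang. Bayesian incentive compatibility via fractional assignments. In \emph{SODA}, 2011.

\bibitem[Braun et~al.(2021)]{BBK21}
A.~Braun, M.~Buttkus, and T.~Kesselheim. Asymptotically optimal welfare of posted pricing for multiple items with MHR distributions. In \emph{ESA}, 2021.

\bibitem[Briest et~al.(2015)]{BCKW15}
P.~Briest, S.~Chawla, R.~Kleinberg, and S.~M. Weinberg. Pricing lotteries. \emph{Journal of Economic Theory}, 156, 2015.

\bibitem[Brustle et~al.(2020)]{BCD20}
J.~Brustle, Y.~Cai, and C.~Daskalakis. Multi-item mechanisms without item-independence: Learnability via robustness. In \emph{EC}, 2020.

\bibitem[Cai et~al.(2023)]{CCW23}
Y.~Cai, Z.~Chen, and J.~Wu. Simultaneous auctions are approximately revenue-optimal for subadditive bidders. In \emph{FOCS}, 2023.

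\bibitem[Cai et~al.(2016)]{CDW16}
Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.

\bibitem[Cai and Oikonomou(2021)]{CO21}
Y.~Cai and A.~Oikonomou. On simple mechanisms for dependent items. In \emph{EC}, 2021. arXiv:2106.10814.

\bibitem[Cai and Zhao(2017)]{CZ17}
Y.~Cai and M.~Zhao. Simple mechanisms for subadditive buyers via duality. In \emph{STOC}, 2017.

\bibitem[Chawla et~al.(2010)]{CHMS10}
S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.

\bibitem[Chawla et~al.(2015)]{CMS15}
S.~Chawla, D.~L. Malec, and B.~Sivan. The power of randomness in Bayesian optimal mechanism design. \emph{Games and Economic Behavior}, 91, 2015.

\bibitem[Chawla and Miller(2016)]{CM16}
S.~Chawla and J.~B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. In \emph{EC}, 2016.

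\bibitem[Correa and Cristi(2023)]{CC23}
J.~Correa and A.~Cristi. A constant factor prophet inequality for online combinatorial auctions. In \emph{STOC}, 2023.

\bibitem[D\"utting et~al.(2020)]{DKL20}
P.~D\"utting, T.~Kesselheim, and B.~Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. In \emph{FOCS}, 2020.

\bibitem[Feldman et~al.(2013)]{FFGL13}
M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier. Simultaneous auctions are (almost) efficient. In \emph{STOC}, 2013.

\bibitem[Feldman et~al.(2015)]{FGL15}
M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.

\bibitem[Gao et~al.(2025)]{GGPS25}
Z.~Gao, E.~Gergatsouli, K.~Patton, and S.~Singla. Online combinatorial optimization with graphical dependencies. Preprint, 2025.

\bibitem[Hart and Nisan(2019)]{HN19}
S.~Hart and N.~Nisan. Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory}, 183, 2019.

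\bibitem[Hartline et~al.(2011)]{HKM11}
J.~D. Hartline, R.~Kleinberg, and A.~Malekian. Bayesian incentive compatibility via matchings. In \emph{SODA}, 2011.

\bibitem[Li and Yao(2013)]{LY13}
X.~Li and A.~C.-C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{PNAS}, 110(28), 2013.

\bibitem[Livanos et~al.(2024)]{LPS24}
V.~Livanos, K.~Patton, and S.~Singla. Improved mechanisms and prophet inequalities for graphical dependencies. In \emph{EC}, 2024. arXiv:2406.05077.

\bibitem[Makur et~al.(2023)]{MMPT23}
A.~Makur, M.~Mertzanidis, A.~Psomas, and A.~Terzoglou. On the robustness of mechanism design under total variation distance. arXiv:2310.07809, 2023.

\bibitem[Myerson(1981)]{Mye81}
R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[Riley and Zeckhauser(1983)]{RZ83}
J.~Riley and R.~Zeckhauser. Optimal selling strategies: When to haggle, when to hold firm. \emph{Quarterly Journal of Economics}, 98(2), 1983.

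\bibitem[Rubinstein and Weinberg(2015)]{RW15}
A.~Rubinstein and S.~M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. In \emph{EC}, 2015.

\bibitem[Talagrand(1995)]{Tal95}
M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES}, 81, 1995.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:benchmark} on Truncated Valuations}\label{app:benchmark}

\begin{proof}[Proof of Lemma~\ref{lem:benchmark}]
Fix an optimal mechanism and a buyer, whose index we drop. We first note that
\begin{equation}\label{eq:tail}
y\cdot\Prob{v_j\ge y,\ j\in T}\le r_j\qquad\text{for all }y\ge0 .
\end{equation}
Indeed, the probability is at most $\min\{x_j,\Prob{v_j\ge y}\}$. This settles the case $y\ge\kappa_j$. For smaller $y$, the product is at most $\kappa_jx_j\le r_j$.

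When the buyer reports $t$ and the others are truthful, let $X(t)$ be her random bundle and $\pi(t)$ her expected payment. Write $\xi_j(t)=\Prob{j\in X(t)}$. We treat staying away as a further report with empty bundle and payment $0$. If $T\ne\emptyset$, let $f(t)$ be an outlier of highest value.

For each item $j$, consider the single-item mechanism with one option for every report $s$: receive $j$ with probability $\xi_j(s)$ and pay $\pi(s)/2$. Fix a type $t$ with $f(t)=j$, and let $s$ be the option that a buyer of value $v_j$ picks there. Then $v_j(\xi_j(s)-\xi_j(t))\ge\frac12(\pi(s)-\pi(t))$. Subadditivity, incentive compatibility and monotonicity give
\[
v_j\xi_j(t)+\E{v(t,X(t)\setminus\{j\})}-\pi(t)\ \ge\ \E{v(t,X(t))}-\pi(t)\ \ge\ v_j\xi_j(s)-\pi(s).
\]
Together, these inequalities yield
\[
\pi(t)\le2\,\E{v(t,X(t)\setminus\{j\})}+\pi(s).
\]
For one item and one buyer, a posted price is optimal \citep{Mye81,RZ83}. We apply this to the distribution of $v_j$ conditioned on $f(t)=j$. By \eqref{eq:tail}, we get $\E{\frac12\pi(s)\one_{f(t)=j}}\le r_j$. For types without outliers, individual rationality gives $\pi(t)\le\E{v(t,X(t))}$. Using \eqref{eq:split} and averaging over $t$, we obtain
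\[
\E{\pi(t)}\le2\,\E{w(t,X(t))+z(X(t))}+2\,\E{\sum_{k\in T\setminus\{f(t)\}}v_k}+2\sum_jr_j .
\]
If $k\in T\setminus\{f(t)\}$, some other outlier $j$ has $v_j\ge v_k$. Given the $k$-th coordinate of the type, \eqref{eq:mrf} and \eqref{eq:tail} show that $v_k$ times the probability of this event is at most $\Lambda\sum_jr_j$. Hence the middle expectation is at most $\sum_kx_k\cdot\Lambda\sum_jr_j\le\frac12\sum_jr_j$.

Finally, we sum over the buyers. Their bundles are disjoint, so $\Ropt\le2W+2z(M)+3\rho$. By \eqref{eq:sums}, this is at most $2W+7\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:item}]
For every pair with $r_{i,j}>0$, let $y_{i,j}$ attain the maximum that defines $r_{i,j}$, and let $x'_{i,j}=r_{i,j}/y_{i,j}\le x_{i,j}$. Independently with probability $x'_{i,j}/\Prob{v_{i,j}\ge y_{i,j}}$, we offer item $j$ to buyer $i$ at price $y_{i,j}$. All other prices are infinite.

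Say that $i$ \emph{wants} $j$ if the offer is made and $v_{i,j}\ge y_{i,j}$. This has probability $x'_{i,j}$. By subadditivity, nobody buys an item that she does not want. Condition on $i$ wanting $j$. By \eqref{eq:mrf} and \eqref{eq:caps}, she wants another item with probability at most $\Lambda a=\frac12$. Independently of this, another buyer wants $j$ with probability at most $\frac12$. If neither happens, $i$ buys $j$, with ties resolved toward buying. The expected revenue is thus at least $\frac14\sum_{i,j}y_{i,j}x'_{i,j}=\rho/4$.
\end{proof}

\section{Proofs for Section~\ref{sec:dynamic} on Subadditive Valuations}\label{app:dynamic}

\begin{proof}[Proof of Lemma~\ref{lem:bidding}]
The fixed point and the symmetry argument below are those of \citet{CC23}, and the deviation is due to \citet{FFGL13}.

Let $\bar w$ be the largest truncated value and let $\zeta=\varepsilon/m$. Bids on each item are multiples of $\zeta$ in $[0,\bar w+\zeta]$. Any choice of bid distributions determines the distribution of $P$. Let $Q$ be the coordinate-wise maximum of two independent copies of $P$. Define the payoff of a bid vector $b$ for the pair $(i,t_i)$ as
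\[
\mathbf E_Q\left[w_i(t_i,\{j:b_j>Q_j\})\right]-b(M).
\]
There are finitely many pairs and bid vectors, and the payoffs are continuous in the bid distributions. By Kakutani's theorem, we can choose the distributions so that each is supported on payoff-maximizing bids. Bidding $0$ has payoff $0$. So all bids that are used, and hence all entries of $Q$, are at most $\bar w$.

Fix $(i,t_i)$ and a bundle $X$. Consider drawing an independent copy $Q'$ of $Q$ and bidding $Q'_j+\zeta$ on $j\in X$ and $0$ elsewhere. This wins $\{j\in X:Q'_j\ge Q_j\}$. Exchanging $Q$ and $Q'$ gives a set with the same distribution, and the two sets cover $X$. By subadditivity, the maximal payoff is therefore at least
\[
\frac12w_i(t_i,X)-\sum_{j\in X}\big(\E{Q_j}+\zeta\big).
\]
Let $X$ be the bundle of buyer $i$ in an optimal allocation for the truncated valuations. Summing over the buyers and taking expectations, with $Q$ independent of their types and bids, we get
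\[
\sum_i\E{w_i(t_i,\{j:b_{i,j}>Q_j\})}-\sum_i\E{b_i(M)}\ge\frac W2-\E{Q(M)}-\varepsilon .
\]
A maximum of bids is at most their sum, so $\E{Q(M)}\le2\theta\sum_i\E{b_i(M)}$. Since $\theta\le\frac12$, the first sum is at least $W/2-\varepsilon$.

Now fix an arrival order and a buyer $i$. Let $P'$ be the vector of highest active bids among the buyers who arrive before $i$ and fresh copies of all other buyers, including $i$. Then $P$, $P'$ and $(t_i,b_i)$ are independent, and $P'$ is distributed as $P$. An item with $P_j\ge P'_j$ is still available when $i$ arrives. Hence
\[
O_i\supseteq\{j:b_{i,j}>P_j\ge P'_j\}.
\]
Exchanging $P$ and $P'$ on the right gives a set with the same distribution given $(t_i,b_i)$. The two sets cover $\{j:b_{i,j}>\max\{P_j,P'_j\}\}$. Thus $\E{w_i(t_i,O_i)}\ge\frac12\E{w_i(t_i,\{j:b_{i,j}>Q_j\})}$, and summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outliers}]
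Let $h_j(t_{-j})\ge0$ be the minimum of $h(t)$ over the $j$-th coordinate. An outlier $j$ is removed by the truncation, so changing its coordinate cannot decrease $w(t,S)$ for any $S$. Hence $h(t)=h_j(t_{-j})$ whenever $j\in T$. By \eqref{eq:mrf},
\[
\E{h(t)\one_{j\in T}}=\E{h_j(t_{-j})\,\Prob{j\in T\mid t_{-j}}}\le\Lambda x_j\,\E{h(t)}.
\]
Summing over $j$ gives $\E{h(t)(1-\one_G)}\le\Lambda a\,\E{h(t)}=\frac12\E{h(t)}$.
\end{proof}

For the last lemma, we need Theorem~3.1.1 of \citet{Tal95} with two points. Let $\nu$ be a product measure on a finite product space and let $\nu(B)>0$. Let $f_B(y)$ be the minimum, over $y',y''\in B$, of the number of coordinates $j$ with $y_j\notin\{y'_j,y''_j\}$. The theorem states that $\mathbf E_\nu[2^{f_B}]\le\nu(B)^{-2}$. By Jensen's inequality,
\begin{equation}\label{eq:talagrand}
\mathbf E_\nu[f_B]\le2\log_2\frac1{\nu(B)} .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
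Let $d(t)$ be the minimum, over $s^1,\dots,s^K\in A$, of the number of items $j$ with $t_j\notin\{s^1_j,\dots,s^K_j\}$. Split $\{j\in S:v_j\le\tau\}$ into $K$ parts, on which $t$ agrees with $s^1,\dots,s^K$ respectively, and at most $d(t)$ further items. The value of the $k$-th part depends only on its own coordinates, so it is at most $v(s^k,S)$. Each further item has value at most $\tau$. Subadditivity gives the claimed inequality.

To bound $\E{d(t)}$, we compare the MRF to a product measure in both directions. Let $\mu_j$ be the distribution of $t_j$, and let $\mu'_j$ be its conditional distribution given $t_1,\dots,t_{j-1}$. Add a blank symbol $\bot$ to every coordinate. Define $\nu_j(\omega)=\mu_j(\omega)/\Lambda$ for $\omega\ne\bot$ and $\nu_j(\bot)=1-1/\Lambda$, and let $\nu$ be the product of the $\nu_j$. With $H=K/2\ge\Lambda^2$, inequality \eqref{eq:mrf} gives
\begin{equation}\label{eq:sandwich}
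\frac{\mu'_j(\omega)}H\le\nu_j(\omega)\le\mu'_j(\omega)\qquad\text{for all }\omega\ne\bot .
\end{equation}
Let $B$ be the set of vectors obtained from a type in $A$ by blanking any set of coordinates.

First, we show $\nu(B)\ge1-\eta$. Generate $t$ coordinate by coordinate. Set $y_j=t_j$ with probability $\nu_j(t_j)/\mu'_j(t_j)$, and $y_j=\bot$ otherwise. Given all earlier steps, $y_j$ has distribution $\nu_j$. So $y\sim\nu$, and $y\in B$ whenever $t\in A$.

Second, we cover $t$ by $H$ samples of $\nu$. We generate $t,y^1,\dots,y^H$ coordinate by coordinate. By \eqref{eq:sandwich}, in step $j$ we can write $\nu_j=\frac1H\mu'_j+(1-\frac1H)\nu'_j$ for a distribution $\nu'_j$. Draw $t_j\sim\mu'_j$ and copy it to $y^k_j$ for one uniformly random index $k$. For the other indices, draw the $j$-th coordinate from $\nu'_j$. Given all earlier steps, every $y^k_j$ has distribution $\nu_j$. So each $y^k$ has distribution $\nu$; we do not need these vectors to be independent.

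For each $k$, take two vectors in $B$ that attain $f_B(y^k)$ and extend them to types in $A$. Every $t_j$ is copied to some $y^k$ and is not blank. So either one of these $K$ types agrees with $t$ at $j$, or $j$ is counted in $f_B(y^k)$. This shows $d(t)\le\sum_kf_B(y^k)$. By \eqref{eq:talagrand} and $\eta\le\frac12$,
\[
\E{d(t)}\le K\log_2\frac1{1-\eta}\le2K\eta\le a .\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:xos} on XOS Valuations}\label{app:xos}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Call the payment of a buyer minus the base prices of her items her \emph{markup}. The revenue of the static pricing is the sum of the markups and the base prices of the sold items. Let $\Rstat$ be its expectation.

\paragraph{Markup of one buyer.}
Fix buyer $i$ and condition on $M^{(i)}$, which is independent of her type and her multiplier. We drop her index. Let $u_s(t)=\max_{S\subseteq M^{(i)}}(v(t,S)-s\,c(S))$, and for $s\ge2$ let $S_s$ be the bundle she buys at multiplier $s$. With $F=\max_yy\,\Prob{u_1(t)\ge y}$, her expected markup is
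\[
\Pi=\frac F2+\frac1{2D}\sum_{k=1}^D(2^k-1)\,\E{c(S_{2^k})}.
\]
For $s\ge2$, we have $u_s-u_{2s}\le s\,c(S_s)\le2(s-1)\,c(S_s)$. Setting $s^*=2^{D+1}$ and telescoping, we get
\begin{equation}\label{eq:markup}
4D\,\Pi\ge2DF+\E{u_2-u_{s^*}}\ge2DF+\E{(u_2-u_{s^*})\one_G}.
\end{equation}

Let $y^*$ be the smallest $y$ with $\Prob{u_1\le y}\ge1-\eta$. Then $\Prob{u_1\ge y^*}\ge\eta$, so $Ky^*\le KF/\eta\le2^DF$. The types in $A=\{u_1\le y^*\}$ have value at most $c(S)+y^*$ for every $S\subseteq M^{(i)}$. By \eqref{eq:split}, Lemma~\ref{lem:cover} and $z\le c$, every type without outliers satisfies
\[
v(t,S)\le(K+1)\,c(S)+2^DF+\tau d(t)\qquad\text{for all }S\subseteq M^{(i)}.
\]
Since $s^*\ge K+1$ and $u_{s^*}\le u_1$, such a type has $u_{s^*}(t)\le\min\{u_1(t),2^DF\}+\tau d(t)$. Therefore
\[
\E{u_{s^*}\one_G}\le\int_0^{2^DF}\min\Big\{1,\frac Fy\Big\}\,\mathrm dy+a\tau=F(1+D\ln2)+a\tau\le2DF+a\tau .
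\]
Let $h_i=\max_{S\subseteq M^{(i)}}(w_i(t_i,S)-2c(S))$, which is at most $u_2$. By \eqref{eq:markup} and Lemma~\ref{lem:outliers},
\begin{equation}\label{eq:markup2}
4D\,\Pi\ge\E{u_2\one_G}-a\tau_i\ge\frac12\,\E{h_i\mid M^{(i)}}-a\tau_i .
\end{equation}

\paragraph{Sum over the buyers.}
We bound $\sum_i\E{h_i}$ as in \citet{FGL15}. Complete $t_i$ to a profile $\mathbf t'$ with fresh types for the other buyers. Then $\mathbf t'$ is distributed as $\mathbf t$ and is independent of $M^{(i)}$. The set of items $j\in X_i(\mathbf t')\cap M^{(i)}$ with $\alpha_j(\mathbf t')>2c_j$ is a candidate in the definition of $h_i$. Hence
\[
\E{h_i}\ge\sum_j\Prob{j\in M^{(i)}}\cdot\E{(\alpha_j(\mathbf t)-2c_j)^+\,\one_{j\in X_i(\mathbf t)}}.
\]
Let $\sigma_j$ be the probability that item $j$ is never sold. Then $\Prob{j\in M^{(i)}}\ge\sigma_j$, and so
\[
\sum_i\E{h_i}\ge\sum_j\sigma_j(\gamma_j-2c_j)\ge\frac12\sum_j\sigma_j\gamma_j-2z(M).
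\]
Together with \eqref{eq:markup2} and \eqref{eq:sums}, this gives
\[
\Rstat\ge\sum_j(1-\sigma_j)\frac{\gamma_j}{16D}+\frac1{4D}\Big(\frac14\sum_j\sigma_j\gamma_j-z(M)-a\sum_i\tau_i\Big)\ge\frac{W-12\rho}{16D}.
\]
By Lemmas~\ref{lem:benchmark} and~\ref{lem:item}, we have $\Ropt\le32D\cdot\Rstat+31\rho\le32D\cdot\Rstat+124\,\Ritem$. The mechanism thus earns at least $\Ropt/(32D+124)$. By \eqref{eq:D}, we have $32D+124\le380+928\Delta$.
\end{proof}

\section{Proofs for Section~\ref{sec:optimality} on Upper Bounds}\label{app:optimality}

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
Let $M$ be the field with $m=2^{3L}$ elements, viewed as a vector space over $\mathbb F_2$. We need linear subspaces $U_1,\dots,U_L$ with $\dim U_\ell=L+\ell$ such that
\begin{equation}\label{eq:subspaces}
xU_k\not\subseteq U_\ell\qquad\text{for all }k<\ell\text{ and all }x\in M\setminus\{0\}.
\end{equation}
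Choose them independently and uniformly. For fixed $x$, $k$ and $\ell$, the subspace $xU_k$ is uniform among those of its dimension. By drawing a basis one vector at a time, we see that it lies in $U_\ell$ with probability at most $(|U_\ell|/m)^{L+k}\le2^{-L(L+1)}$. As $L^2\,2^{3L}\,2^{-L(L+1)}<1$ for $L\ge4$, some choice satisfies \eqref{eq:subspaces}. We fix it.

The labels of level $\ell$ are the triples $(\ell,x,y)$ with $x\in M\setminus\{0\}$ and $y\in M$, all equally likely. Such a label has value $2^\ell$ for the items in $B=xU_\ell+y$ and $0$ for the others. There are $N\le Lm^2$ labels in total. By Observation~\ref{obs:chain}, the weighted degree is at most $2\ln(L\,2^{10L})\le15L$.

\paragraph{Optimal revenue.}
For every label of level $\ell$, offer a uniformly random item of its set $B$ at price $2^{\ell-1}$. The buyer may pick one of these lotteries. Without redraws, a buyer of level $\ell$ has utility $2^{\ell-1}$ for her own lottery. Let $B'$ be the set of a label of lower level. By \eqref{eq:subspaces}, we have $B'\not\subseteq B$. Both sets are affine subspaces, so $|B'\cap B|\le|B'|/2$. Her utility for the lottery on $B'$ is thus less than $2^{\ell-1}$. Hence she pays at least $2^{\ell-1}$, and $\Ropt\ge(1-\varepsilon)\frac L2\ge\frac{15L}{32}$.

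\paragraph{Revenue of a menu.}
Fix a menu of bundles, and let $p_j$ be the lowest price of a bundle containing $j$, or $\infty$ if there is none. Let $J_\ell=\{j:p_j\le2^\ell\}$, and condition on there being no redraws. A buyer of level $\ell$ pays at most $\min\{2^\ell,\min_{j\in B}p_j\}$, and she pays nothing unless $B$ meets $J_\ell$.

For distinct items $j$ and $j'$, the pair $\big((j-y)/x,\,(j'-y)/x\big)$ is uniform among the pairs of distinct field elements. So, at level $\ell$, each item is in $B$ with probability $\phi_\ell=2^{\ell-2L}$, and two distinct items are both in $B$ with probability at most $\phi_\ell^2$. For a non-empty set $J$, the variable $|B\cap J|$ therefore has mean $\phi_\ell|J|$ and variance at most $\phi_\ell|J|$. The inequalities of Markov and Chebyshev give
\[
\Prob{B\cap J\ne\emptyset}\le\phi_\ell|J|\qquad\text{and}\qquad\Prob{B\cap J=\emptyset}\le\frac1{\phi_\ell|J|}.
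\]
Let $k$ be the smallest level with $\phi_k|J_k|\ge1$, or $k=L+1$ if there is none. Recall that level $\ell$ has probability $2^{-\ell}$.

\emph{Case 1: $\ell<k$.} The contribution of level $\ell$ to the revenue is at most
\[
\Prob{B\cap J_\ell\ne\emptyset}\le\phi_\ell|J_\ell|\le2^{\ell-k+1}\phi_{k-1}|J_{k-1}|\le2^{\ell-k+1}.
\]
These levels contribute at most $2$ in total.

\emph{Case 2: $\ell\ge k$.} The buyer pays at most $2^k$ unless $B$ misses $J_k$. The contribution of level $\ell$ is therefore at most
\[
2^{k-\ell}+\frac1{\phi_\ell|J_k|}\le2\cdot2^{k-\ell}.
\]
These levels contribute at most $4$ in total.

Redraws add at most $\varepsilon2^L=1$. So every menu, and hence every distribution over menus, earns at most $7$. Finally, $7\big/\frac{15L}{32}<\frac{15}L$.
\end{proof}

\end{document}
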